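# A short proof of the classification of positive critical points of the Sobolev trace inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhou classified the positive finite-energy solutions of the Euler–Lagrange equation of the Sobolev trace inequality for all $1<p<n$. We give a short proof that needs no pointwise decay estimates and no regularized equation. It tests one divergence-free tensor against one vector field. The new ingredient is a cutoff function that depends on the solution. The argument also covers the equation with a critical interior term, and it removes the finite-energy hypothesis.

## 1. Introduction

Let $n\ge2$ and $1<p<n$. Write $\Omega=\{x=(y,t)\in\mathbb R^{n-1}\times\mathbb R:t>0\}$, $\Gamma=\partial\Omega$ and $B_R^+=B_R(0)\cap\Omega$. Set
$$
p'=\frac p{p-1},\qquad p^*=\frac{np}{n-p},\qquad q=\frac{n(p-1)}{n-p},\qquad \gamma=\frac{n-p}{p-1}.
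$$
We consider
$$
-\Delta_pu=d\,u^{p^*-1},\quad u>0\quad\text{in }\Omega,\qquad |\nabla u|^{p-2}\partial_tu=-\kappa u^q\quad\text{on }\Gamma, \tag{1}
$$
where **either $d=0$ and $\kappa=1$, or $d>0$ and $\kappa=\pm1$.** The first case is the Euler–Lagrange equation of the trace inequality. Solutions are weak solutions:
$$
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=d\int_\Omega u^{p^*-1}\varphi+\kappa\int_\Gamma u^q\varphi\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n). \tag{2}
$$
Let $D^{1,p}(\Omega)=\{u\in L^{p^*}(\Omega):\nabla u\in L^p(\Omega)\}$.

**Theorem 1** (Zhou [23, Theorems 1.1 and 1.2]). *If $u\in D^{1,p}(\Omega)$ solves (1), then there are $\lambda>0$ and $y_0\in\mathbb R^{n-1}$ such that*
$$
u(x)=\Big(\frac{p-1}{n-p}\,\lambda^{-\frac1{p-1}}|x-x_0|^{p'}+\frac{d\lambda}{n}\Big)^{-\frac{n-p}p},\qquad x_0=(y_0,-\kappa\lambda). \tag{3}
$$
*In particular, for $d=0$,*
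$$
u(y,t)=\Big(\frac{n-p}{p-1}\Big)^{\frac{n-p}p}\Big(\frac{\lambda^{2/p}}{|y-y_0|^2+(t+\lambda)^2}\Big)^{\frac{n-p}{2(p-1)}}.
$$

**Theorem 2.** *The same conclusion holds for every solution $u\in W^{1,p}_{\rm loc}(\overline\Omega)\cap L^\infty_{\rm loc}(\overline\Omega)$, with no hypothesis at infinity.*

### Previous work

The extremals of the trace inequality were determined by Escobar [7] and Beckner [2] for $p=2$, and by Nazaret [15] and Maggi–Neumayer [14] for general $p$. For $p=2$, positive solutions of (1) were classified by Escobar [8] under a decay assumption, using Obata's method [16]. Li–Zhu [11] and, for $d=0$, B. Ou [17] removed that assumption using the Kelvin transform.

For $p\ne2$, the only proof of Theorem 1 that I know is Zhou's, which adapts Ciraolo–Figalli–Roncoroni [6]. See the introduction of [21] for a recent account. Zhou's proof has three stages:

1. Sharp asymptotics for $u$ and $\nabla u$, obtained from several Moser iterations, weak Lebesgue estimates and a Harnack inequality up to the boundary.
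2. Weighted second-derivative estimates, obtained from regularized problems.
3. A Serrin–Zou identity [19] and a Pohozaev identity for the regularized problems, followed by a passage to the limit.

In the whole space, the classification without an energy hypothesis is due to Caffarelli–Gidas–Spruck [3] for $p=2$. For general $p$ it is due to Zhang [24], after partial results including [4, 18]. Zhang's proof goes through a blow-up analysis and a Schoen-type Harnack inequality.

### What is new

Sections 2–4 prove Theorem 1. Stage 1 is replaced by two short lemmas, stage 2 disappears, and stage 3 becomes one integration by parts. The device that makes this possible is the cutoff (9). Section 5, which is not needed for Theorem 1, proves Theorem 2. To my knowledge the cutoff is new, and so is Theorem 2 for $p\neq2$.

The quantities $X,P,E$ in Section 3 and their interior identities are not new. They belong to the Obata method as developed in [19, 6], and we use them in the form given by Q. Ou [18].

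### Standard facts used

**(A)** The non-sharp Sobolev and trace inequalities hold on $D^{1,p}(\Omega)$:
$$\|w\|_{L^{p^*}(\Omega)}+\|w\|_{L^{q+1}(\Gamma)}\le C\|\nabla w\|_{L^p(\Omega)}.$$
Restrictions of $C_c^\infty(\mathbb R^n)$ functions are dense in this space. So if $u\in D^{1,p}(\Omega)$, then (2) holds for all $\varphi\in D^{1,p}(\Omega)$.

**(B)** Locally bounded weak solutions of (1) belong to $C^{1,\alpha}_{\rm loc}(\overline\Omega)$ (Tolksdorf [20], Lieberman [12, Theorem 2]). They are positive at every point of $\Omega$ by the strong minimum principle [9]. Near a point of $\overline\Omega$ where $u>0$ and $\nabla u\ne0$, the problem is a uniformly elliptic conormal problem, so $u$ is smooth there by Schauder theory [10].

**(C)** If $w\in C^1(\Omega)$ and $\Delta_pw\in L^\infty_{\rm loc}(\Omega)$, then $|\nabla w|^{p-2}\nabla w\in W^{1,2}_{\rm loc}(\Omega)$ (Lou [13], Cianchi–Maz'ya [5]).

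Facts (B) and (C) are local, and we use them only qualitatively. Section 5 also uses the interior Harnack inequality for positive $p$-harmonic functions [9].

## 2. Two elementary bounds

The first lemma is a version of the classical truncation argument [10].

**Lemma 3.** *A solution $u\in D^{1,p}(\Omega)$ is bounded.*

*Proof.* Let $\mu$ be the measure on $\overline\Omega$ with density $d\,u^{p^*-1}$ in $\Omega$ and surface density $u^q$ on $\Gamma$. By (A), $\int u\,\mathrm d\mu<\infty$. For $k>0$ put
$$
g(k)=\int(u-k)_+\,\mathrm d\mu=\int_k^\infty\mu(\{u>s\})\,\mathrm ds,\qquad M(k)=\int_{\{u>k\}}u\,\mathrm d\mu .
$$
Then $g$ is locally Lipschitz, $M=g-kg'$ a.e., and $M(k)\to0$ as $k\to\infty$.

Testing (2) with $(u-k)_+$ gives $\|\nabla(u-k)_+\|_p^p\le g(k)$. Hölder's inequality and (A) then give
$$
g\le C\big(M^{1-\frac1{q+1}}+M^{1-\frac1{p^*}}\big)\,g^{1/p}.
$$
Since $q+1<p^*$ and $\frac{p'q}{q+1}=\frac n{n-1}$, for all large $k$ we have
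$$g\le CM^{\frac n{n-1}}\le M/2.$$
Hence $M\le-2kg'$, and so $g^{1-1/n}\le-Ckg'$ for a.e. large $k$.

If $g$ never vanished, this would give $(g^{1/n})'\le-c/k$ for a.e. large $k$, which is impossible because $\int^\infty\mathrm dk/k=\infty$. So $g(k)=0$ for some $k$. Then $\nabla(u-k)_+=0$, and $u\le k$ by (A). ∎

**From now on, $u$ is any locally bounded solution.** By (B), $u\in C^1(\overline\Omega)$. The next lemma is the usual comparison with the fundamental solution (compare [19, 22]).

**Lemma 4.** *Let $z\in\Omega$, $B=B_{z_n/2}(z)$ and $\psi(x)=a|x-z|^{-\gamma}$ with $a>0$. Suppose that*
$$\psi\le u\ \text{ on }\partial B,\qquad K:=\gamma^{p-1}z_n\,a^{p-1-q}\ge-\kappa .$$
*Then $\psi\le u$ in $\overline\Omega\setminus B$.*

*Proof.* We have $|\nabla\psi|^{p-2}\nabla\psi=-(a\gamma)^{p-1}(x-z)/|x-z|^n$ and $\gamma q=n$. So $\psi$ is $p$-harmonic away from $z$, and $|\nabla\psi|^{p-2}\partial_t\psi=K\psi^q$ on $\Gamma$.

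For $\delta>0$, let $\varphi=(\psi-u-\delta)_+$ outside $B$ and $\varphi=0$ in $B$. This function is Lipschitz and has bounded support. By (2),
$$
\int_\Omega\big(|\nabla\psi|^{p-2}\nabla\psi-|\nabla u|^{p-2}\nabla u\big)\cdot\nabla\varphi\le-\int_\Gamma(K\psi^q+\kappa u^q)\varphi\le0,
$$
because $\psi>u$ wherever $\varphi>0$. Strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ gives $\nabla\varphi=0$, so $\varphi=0$. Let $\delta\to0$. ∎

Since $q>p-1$, both hypotheses hold for $z=e_n$ and small $a$. Therefore
$$
u(x)\ge c\,(1+|x|)^{-\gamma}\qquad\text{on }\overline\Omega. \tag{4}
$$

## 3. A divergence-free tensor

Define
$$
v=\frac{n-p}p\,u^{-\frac p{n-p}},\qquad X=|\nabla v|^{p-2}\nabla v,\qquad P=\frac1v\Big(\frac{|X|^{p'}}{p'}+\frac d{p^*}\Big).
$$
Then $X=-u^{-q}|\nabla u|^{p-2}\nabla u$ and $|X|^{p'}=|\nabla v|^p=|X||\nabla v|$. Problem (1) and the bound (4) become
$$
\operatorname{div}X=u^{\frac p{n-p}}\big(q|\nabla v|^p+d\big)=nP,\qquad X_n=\kappa\ \text{ on }\Gamma,\qquad v\le C(1+|x|)^{p'}. \tag{5}
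$$
In particular $\nabla u\ne0$ on $\Gamma$, so by (B) all these functions are smooth in a neighbourhood of $\Gamma$ in $\overline\Omega$. Together with (C), this shows that $X$ and $P$ belong to $C(\overline\Omega)\cap W^{1,2}_{\rm loc}(\overline\Omega)$.

Let $E$ be the trace-free part of $DX$:
$$E_{ij}=\partial_jX_i-P\delta_{ij}.$$
Our goal is to show that $E=0$. Repeated indices are summed, and $|E|^2=E_{ij}E_{ij}$.

**Lemma 5.** *With $c_p=\min\{p-1,\frac1{p-1}\}$, almost everywhere*
$$
v\,\partial_jP=E_{ij}\,\partial_iv, \tag{6}
$$
$$
E_{ij}E_{ji}\ge c_p|E|^2. \tag{7}
$$
*If $Y\in W^{1,2}(\Omega;\mathbb R^n)$ has bounded support and $Y_n=0$ on $\Gamma$, then*
$$
\int_\Omega v^{1-n}E_{ij}\,\partial_iY_j=0. \tag{8}
$$

*Proof.* Differentiate $vP=|X|^{p'}/p'+d/p^*$ and use $|X|^{p'-2}X=\nabla v$. This gives $v\,\partial_jP+P\,\partial_jv=\partial_iv\,\partial_jX_i$, which is (6).

Inequality (7) is standard linear algebra (compare [1]). On $\{X=0\}$ we have $DX=0$ a.e., hence $E=0$ a.e. Elsewhere $v$ is smooth and
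$$DX=|\nabla v|^{p-2}\Lambda\,D^2v,\qquad \Lambda=\mathrm{Id}+(p-2)\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}.$$
Thus $\Lambda^{-1}E$ is symmetric. Take an orthonormal eigenbasis of $\Lambda$, with eigenvalues $\beta_i\in\{1,p-1\}$. In this basis $E_{ji}=(\beta_j/\beta_i)E_{ij}$ for each $i,j$, and (7) follows.

In the sense of distributions, $\partial_iE_{ij}=\partial_j\operatorname{div}X-\partial_jP=(n-1)\partial_jP$. Hence, by (6),
$$
\partial_i\big(v^{1-n}E_{ij}\big)=(n-1)v^{-n}\big(v\,\partial_jP-E_{ij}\,\partial_iv\big)=0 .
$$
Since $E$ is locally square integrable and is smooth near $\Gamma$, the integral in (8) equals $-\int_\Gamma v^{1-n}E_{nj}Y_j$. On $\Gamma$ we have $Y_n=0$. We also have $E_{nj}=\partial_jX_n=0$ there for $j<n$, because $X_n$ is constant on $\Gamma$. This proves (8). ∎

## 4. The cutoff, and the proof of Theorem 1

We apply (8) to a cutoff of $X-\kappa e_n$, which is tangent to $\Gamma$. Subtracting $\kappa e_n$ does the work of the Pohozaev identity in [23].

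The choice of cutoff comes from the following observation. For the functions (3), the point $x-X/P$ is the centre $x_0$. For a general solution, the derivative of $x-X/P$ is $O(|E|/P)$. So a cutoff evaluated at $x-X/P$, instead of at $x$, creates an error that is quadratic in $E$. This error can be absorbed when the displacement $X/P$ is short. When the displacement is long we cap it, and in that region a gradient bound holds automatically.

Let $R\ge1$ and $\rho(x)=(R-|x|)_+$. Let $S=\{x\in B_R^+:|X|<\frac12\}$ if $d=0$, and $S=\emptyset$ if $d>0$. Consider the finite integrals
$$
I=\int_{B_R^+}v^{1-n}\rho^{2n}|E|^2,\qquad J=\int_Sv^{1-n}\rho^{2n-2}.
$$

**Proposition 6.** *There is a constant $C$, independent of $R$, such that*
$$I\le C\big(R^{2n-1}+R^{2n-\gamma}+J\big).$$

*Proof.* **Step 1: the cutoff.** Let $m=1+|X|$ and $0<\varepsilon\le\frac12$. Define
$$
\tau=\frac{\varepsilon\rho}{\max\{m,\ \varepsilon\rho P\}},\qquad \phi(x)=\rho\big(x-\tau(x)X(x)\big). \tag{9}
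$$
Both functions belong to $C(\overline\Omega)\cap W^{1,2}_{\rm loc}(\overline\Omega)$, and
$$\tau m\le\varepsilon\rho,\qquad 0\le\tau P\le1 .$$
Since $\rho$ is 1-Lipschitz, $|\phi-\rho|\le\varepsilon\rho$. Thus $\rho/2\le\phi\le2\rho$.

Let $G=\{x\in B_R^+:\varepsilon\rho P\le m\}$. We claim that
$$
|\nabla\phi|\le C(n,p)\big(\tau|E|+\mathbf 1_G\big)\qquad\text{a.e. in }B_R^+. \tag{10}
$$
Indeed, $|\nabla\phi|\le|D(x-\tau X)|$, and
$$
D(x-\tau X)=(1-\tau P)\,\mathrm{Id}-\tau E-X\otimes\nabla\tau .
$$
Off $G$ we have $\tau=1/P$. The first term vanishes, and (6) gives
$$
|X||\nabla\tau|=\tau\,\frac{|X||\nabla P|}{P}\le\tau\,\frac{|X||\nabla v|}{vP}\,|E|\le p'\tau|E| .
$$
On $G$ we have $\tau=\varepsilon\rho/m$, so a.e. on $G$,
$$
|X||\nabla\tau|\le\varepsilon+\tau|\nabla m|\le\varepsilon+\tau(|E|+P)\le2+\tau|E| .
$$
This proves (10).

**Step 2: the test field.** Take $Y=\phi^{2n}(X-\kappa e_n)$ in (8). Since $E$ is trace-free, $E_{ij}\partial_iX_j=E_{ij}E_{ji}$. By (7) and $|X-\kappa e_n|\le m$,
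$$
c_p\int_\Omega v^{1-n}\phi^{2n}|E|^2\le2n\int_\Omega v^{1-n}\phi^{2n-1}\,m\,|E|\,|\nabla\phi| .
$$
Now use $\rho/2\le\phi\le2\rho$, (10), $\tau m\le\varepsilon\rho$ and the Cauchy–Schwarz inequality. With $C_0=C_0(n,p)$ we get
$$
I\le C_0\,\varepsilon I+C_0\,I^{1/2}\Big(\int_Gv^{1-n}\rho^{2n-2}m^2\Big)^{1/2}.
$$
Fix $\varepsilon$ with $C_0\varepsilon\le\frac12$. Then
$$
I\le C\int_Gv^{1-n}\rho^{2n-2}m^2. \tag{11}
$$

**Step 3: the remaining integral.** The set $G\cap S$ contributes at most $CJ$ to (11). On $G\setminus S$, either $d>0$ or $|X|\ge\frac12$. So the definitions of $P$ and $G$ give
$$m^{p'}\le CvP\le C\,\frac{vm}\rho,\qquad\text{hence}\qquad 1\le m\le C\Big(\frac v\rho\Big)^{p-1}.$$
With (5), this shows that $c\rho\le v\le CR^{p'}$ on $G\setminus S$. Any real power of $v$ is bounded by the sum of its values at these two endpoints. Therefore, on $G\setminus S$,
$$
\begin{aligned}
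v^{1-n}\rho^{2n-2}m^2&\le C\rho^{2n-2p}\,v^{2p-1-n}\\
&\le C\big(\rho^{n-1}+R^{2n-2p+p'(2p-1-n)}\big)\le C\big(R^{n-1}+R^{n-\gamma}\big).
\end{aligned}
$$
Here we used $2n-2p+p'(2p-1-n)=2n-(n-1)p'=n-\gamma$. Since $|B_R^+|\le CR^n$, the proposition follows. ∎

**Proof of Theorem 1.** By Lemma 3, $u$ is bounded, so Proposition 6 applies. The function $v^{-n}$ is a constant multiple of $u^{p^*}$ and is therefore integrable. Hölder's inequality gives
$$
J\le R^{2n-2}\,|B_R^+|^{\frac1n}\Big(\int_\Omega v^{-n}\Big)^{\frac{n-1}n}\le CR^{2n-1}.
$$
Since $\rho\ge R/2$ on $B_{R/2}^+$, Proposition 6 yields
$$
\int_{B_{R/2}^+}v^{1-n}|E|^2\le C\big(R^{-1}+R^{-\gamma}\big). \tag{12}
$$
Letting $R\to\infty$, we get $E=0$.

By (6), $P$ is constant. It is positive because $X\ne0$ on $\Gamma$, so we write $P=1/\lambda$. Then $DX=\mathrm{Id}/\lambda$, and $X=(x-x_0)/\lambda$ for some $x_0\in\mathbb R^n$. The condition $X_n=\kappa$ on $\Gamma$ gives $x_0=(y_0,-\kappa\lambda)$. Finally, the definition of $P$ gives
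$$
v=\frac1{p'}\,\lambda^{-\frac1{p-1}}|x-x_0|^{p'}+\frac{d\lambda}{p^*},
$$
which is (3). ∎

## 5. Removing the energy hypothesis

**Proof of Theorem 2.** It suffices to prove (12). If $d>0$, then $J=0$, and (12) follows directly from Proposition 6. So let $d=0$ and $\kappa=1$. We need a different bound for $J$.

Fix $z=(y,t)\in\Omega$. The interior Harnack inequality gives $u\ge c\,u(z)$ on $\overline{B_{t/2}(z)}$. Apply Lemma 4 with $a=c\,u(z)(t/2)^\gamma$; the condition $K\ge-\kappa$ is automatic. We obtain
$$
v\le C(n,p)\,v(z)\qquad\text{on }\overline\Omega\cap B_{2t}(z). \tag{13}
$$
Choose $0\le\zeta\in C_c^\infty(B_{4t}(z))$ with $\zeta=1$ on $B_{2t}(z)$ and $|\nabla\zeta|\le1/t$. As in [22], test (2) with $\zeta^pu^{1-p}$. By Young's inequality,
$$
\int_\Gamma u^{q+1-p}\zeta^p\le\int_\Omega\Big(p\,|\zeta\nabla\log u|^{p-1}|\nabla\zeta|-(p-1)|\zeta\nabla\log u|^p\Big)\le\int_\Omega|\nabla\zeta|^p\le Ct^{n-p}.
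$$
The function $u^{q+1-p}$ is a constant multiple of $v^{1-p}$. So by (13), the left side is at least $c\,t^{n-1}v(z)^{1-p}$. Hence
$$
v(y,t)\ge c\,t\qquad\text{in }\Omega. \tag{14}
$$

Put $F=v^{1-n}\rho^{2n-2}$ and let $\delta>0$. Where $t\ge\delta\rho$, (14) gives $F\le C\delta^{1-n}R^{n-1}$. This region contributes at most $C\delta^{1-n}R^{2n-1}$ to $J$.

It remains to treat $S_\delta=S\cap\{t<\delta\rho\}$. The function $X_n$ is locally absolutely continuous on a.e. vertical line. It satisfies $X_n(y,0)=1$ and
$$\partial_tX_n=E_{nn}+P\ge-|E|.$$
Since $X_n<\frac12$ on $S$, for a.e. $(y,t)\in S_\delta$ we have
$$
\frac14\le\Big(\int_0^t|E(y,s)|\,\mathrm ds\Big)^2\le t\int_0^t|E(y,s)|^2\,\mathrm ds .
$$
For $0<s<t$ we have $\rho(y,t)\le\rho(y,s)$. So $t<\delta\rho(y,s)$, and $F(y,t)\le CF(y,s)$ by (13). Multiply the last display by $F(y,t)$, integrate over $S_\delta$ and use Fubini's theorem:
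$$
\int_{S_\delta}F\le C\int_\Omega\big(F|E|^2\big)(y,s)\Big(\int_0^{\delta\rho(y,s)}t\,\mathrm dt\Big)\mathrm dy\,\mathrm ds\le C\delta^2I .
$$
Thus $J\le C\delta^{1-n}R^{2n-1}+C\delta^2I$, with $C$ independent of $R$ and $\delta$. For a small fixed $\delta$, the last term is absorbed into the left side of Proposition 6, and (12) follows. ∎

**Remark.** For $d>0$ the argument also works in $\mathbb R^n$. Take any ball $B$ centred at $z$ in Lemma 4, delete all boundary terms, and use $Y=\phi^{2n}X$. Here $P>0$ because $d>0$. This shows that every positive, locally bounded weak solution of $-\Delta_pu=d\,u^{p^*-1}$ in $\mathbb R^n$ has the form (3) for some $x_0\in\mathbb R^n$. It is therefore a short proof of the classification in [3] and, for locally bounded solutions, of the pure-power case of Zhang's Liouville theorem [24].

## References

1. B. Avelin, T. Kuusi, G. Mingione, *Nonlinear Calderón–Zygmund theory in the limiting case*, Arch. Ration. Mech. Anal. 227 (2018).
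2. W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993).
3. L. Caffarelli, B. Gidas, J. Spruck, *Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth*, Comm. Pure Appl. Math. 42 (1989).
4. G. Catino, D. Monticelli, A. Roncoroni, *On the critical $p$-Laplace equation*, Adv. Math. 433 (2023).
5. A. Cianchi, V. Maz'ya, *Second-order two-sided estimates in nonlinear elliptic problems*, Arch. Ration. Mech. Anal. 229 (2018).
6. G. Ciraolo, A. Figalli, A. Roncoroni, *Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones*, Geom. Funct. Anal. 30 (2020).
7. J. F. Escobar, *Sharp constant in a Sobolev trace inequality*, Indiana Univ. Math. J. 37 (1988).
8. J. F. Escobar, *Uniqueness theorems on conformal deformation of metrics, Sobolev inequalities, and an eigenvalue estimate*, Comm. Pure Appl. Math. 43 (1990).
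9. J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford Univ. Press, 1993.
10. O. Ladyzhenskaya, N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
11. Y. Y. Li, M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995).
12. G. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988).
13. H. Lou, *On singular sets of local solutions to $p$-Laplace equations*, Chinese Ann. Math. Ser. B 29 (2008).
14. F. Maggi, R. Neumayer, *A bridge between Sobolev and Escobar inequalities and beyond*, J. Funct. Anal. 273 (2017).
15. B. Nazaret, *Best constant in Sobolev trace inequalities on the half-space*, Nonlinear Anal. 65 (2006).
16. M. Obata, *The conjectures on conformal transformations of Riemannian manifolds*, J. Differential Geom. 6 (1971).
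17. B. Ou, *Positive harmonic functions on the upper half space satisfying a nonlinear boundary condition*, Differential Integral Equations 9 (1996).
18. Q. Ou, *On the classification of entire solutions to the critical $p$-Laplace equation*, arXiv:2210.05141.
19. J. Serrin, H. Zou, *Cauchy–Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities*, Acta Math. 189 (2002).
20. P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984).
21. T. Wu, J. Yan, H. Zhu, *The $m$-Laplace equation with a gradient term II: classification in the second critical case*, arXiv:2609.33583.
22. B. Yu, Y. Zhou, *Liouville type theorem for a class of quasilinear $p$-Laplace type equations in the half space*, arXiv:2509.11283.
23. Y. Zhou, *Classification theorem for positive critical points of Sobolev trace inequality*, arXiv:2402.17602.
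24. Y. R.-Y. Zhang, *Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality*, arXiv:2608.09113.
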